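\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{conjecture}[equation]{Conjecture}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ini}{in}
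\newcommand{\heading}[1]{\par\medskip\noindent\textbf{#1}\ }
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Generic freeness of direct images]{A direct proof of the generic freeness
of direct images of pluricanonical bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{pluricanonical bundles, Fujita's conjecture, multiplier ideals.}
\subjclass[2020]{Primary 14C20; Secondary 14F18, 14J17}

\begin{abstract}
We give a short proof of Dutta's theorem on the generic generation of twisted
pushforwards of log-pluricanonical bundles. The argument is the same in every
dimension, and it yields the linear bound predicted by Popa and Schnell in place
of a quadratic one. We construct one divisor with an isolated non-klt point,
by a simplified form of the minimisation in OpenAI's proof of Fujita's freeness
conjecture, and then apply Koll\'ar's vanishing theorem. The same bound holds at
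every point over which the morphism is smooth, provided the pluricanonical bundle
is relatively free there.
\end{abstract}

\maketitle

\section{Introduction}

This note reproves, with a better bound, the main theorem of Dutta \cite{Dut}
on the following relative form of Fujita's conjecture
\cite[Conjecture 1.3]{PS}. We work over $\CC$. Varieties are irreducible, points
are closed, and a klt pair $(Y,\Delta)$ has $Y$ normal and $\Delta$ effective.

\begin{conjecture}[Popa--Schnell]\label{conj}
If $f\colon Y\to X$ is a morphism between smooth projective varieties, $L$ is
ample on $X$ and $n=\dim X$, then global sections generate
$f_*\omega_Y^{\otimes k}\otimes L^{\otimes l}$ whenever $k\ge1$ and
$l\ge k(n+1)$.
\end{conjecture}

Dutta \cite[Theorem A]{Dut} obtained generation at a general point, for klt
pairs, in the range $l\ge k(N+1)$. Here $N=n$ if $n\le4$ and $N=\binom{n+1}{2}$
otherwise. Since $N\ge n$, that result is contained in the following one.

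\begin{introtheorem}\label{A}
Let $X$ be a smooth projective variety of dimension $n$ with an ample line bundle
$L$. Let $(Y,\Delta)$ be a projective klt pair, with $\Delta$ a $\Q$-divisor, and
let $f\colon Y\to X$ be a surjective morphism. Suppose that $P$ is a Cartier
divisor with $P\sim_\Q k(K_Y+\Delta)$ for an integer $k\ge1$. Then for every
$l\ge k(n+1)$ the sheaf
\[
f_*\OO_Y(P)\otimes L^{\otimes l}
\]
is globally generated on a dense open subset of $X$.
\end{introtheorem}

\heading{Earlier proofs.}
The proof in \cite{Dut} uses towers of Bloch--Gieseker and cyclic covers to reach
Kawamata's relative freeness theorem \cite{Kaw02}, which rests on degenerations of
Hodge structures. The value of $N$ comes from the Angehrn--Siu induction on log
canonical centres \cite{AS}, and for $n\le4$ from the separate low-dimensional
work on Fujita's conjecture (see \cite{Kaw97}). Later Deng \cite{Den} and Iwai
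\cite{Iwa}, using $L^2$ extension, and Dutta and Murayama \cite{DM}, using weak
positivity, obtained bounds of the form $k(n+1)+O(n^2)$. These are better for
large $k$ when $n\ge5$, but do not recover $k(n+1)$ in dimensions three and four.
For $f$ the identity, Han \cite{Han} recently found a linear bound, and a preprint
of OpenAI \cite{OAI} proves Fujita's freeness conjecture. We assume none of these
results.

\medskip
Taking $\Delta=0$ gives the generic form of Conjecture~\ref{conj}.

\begin{introcorollary}
In the setting of Conjecture~\ref{conj}, with $f$ surjective, the sheaf
$f_*\omega_Y^{\otimes k}\otimes L^{\otimes l}$ is generically globally generated
for all $k\ge1$ and $l\ge k(n+1)$.
\end{introcorollary}

A short supplement gives \cite[Theorem C]{Dut} as well, again with $n$ in place
of $N$.

\begin{introtheorem}\label{C}
In the setting of Conjecture~\ref{conj}, with $f$ surjective, let $U\subset X$ be
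an open set over which $f$ is smooth and
$f^*f_*\omega_Y^{\otimes k}\to\omega_Y^{\otimes k}$ is surjective. Then
$f_*\omega_Y^{\otimes k}\otimes L^{\otimes l}$ is globally generated at every
point of $U$ for all $l\ge k(n+1)$.
\end{introtheorem}

The case $n=0$ is trivial, so let $n\ge1$ from now on. As in \cite{PS} and
\cite{Dut}, we use the sections of one twist to lower the twist. What allows this
descent to continue down to $k(n+1)$ is a statement about $X$ alone.

\begin{proposition}\label{key}
Let $L$ be an ample line bundle on a smooth projective variety $X$ of dimension
$n$, and let $c>n$. Call $x\in X$ \emph{$c$-isolated} if there is an effective
$\Q$-divisor $D\sim_\Q\tau L$, with $\tau<c$, such that $(X,D)$ is klt on a
punctured neighbourhood of $x$ but not at $x$.
\begin{enumerate}
\item[(i)] Every non-empty open set $U\subset X$ contains a $c$-isolated point.
\item[(ii)] In fact every point of $X$ is $c$-isolated.
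\end{enumerate}
\end{proposition}

Theorem~\ref{A} needs only (i). Besides resolution of singularities, Bertini's
theorem, base change and basic facts on valuations, its proof quotes three
results: the Brunn--Minkowski inequality, the summation formula for multiplier
ideals, and Koll\'ar's vanishing theorem. Each is stated where it is used.

\begin{remark}[Sources of the method]\quad
\begin{enumerate}
\item The closest work is \cite{OAI}, and the central idea is taken from there:
minimise an exponential sum over bases and valuations, and exclude a centre of
positive dimension by a tangential variation and Brunn--Minkowski. Encoding orders
of vanishing in a sum of ideals, and the use of flags in \S\ref{sec:point}, also
come from \cite{OAI}.

\item That paper works with a parameter just below $n+1$, whereas our descent
needs every $c>n$. We make three changes. First, we filter the functions on an
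affine chart by degree, which saves one copy of $L$ and removes the separate
treatment of the equality case. Second, we select the degree by a growth argument,
so no uniform bounds on the minimisers are needed. Third, the summation formula
shows directly that the resulting divisor is log canonical at the point, which
replaces the isolation argument.

\item The summation formula was applied to minimising valuations by Xu and Zhuang
\cite{XZ}, and bases adapted to two filtrations are a tool of Abban and Zhuang
\cite{AZ}. Lemma~\ref{lift} is a standard kind of lifting argument; compare
\cite[Theorem 2.2]{dC} and \cite[Theorem C]{DM}.
\end{enumerate}
\end{remark}

\section{Technical Background}\label{sec:tech}

In this section we fix some terminology and prove Proposition~\ref{key}(i). Two
independent lemmas are proved at the end of it.

\heading{Monomial valuations.}
Let $U$ be a smooth affine variety of dimension $n$. Consider a proper birational
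morphism $\pi\colon U'\to U$ with $U'$ smooth, local coordinates $z_1,\dots,z_n$
at a point $q\in U'$ near which $K_{U'/U}=\sum h_i\dv(z_i)$, and weights
$w\in\RR_{\ge0}^n$. The associated \emph{monomial valuation} and its \emph{log
discrepancy} are
\[
v(s)=\min\{\langle w,\gamma\rangle : z^\gamma\text{ occurs in the Taylor series
of }\pi^*s\},\qquad A(v)=\sum (h_i+1)w_i .
\]
The \emph{stratum} $T$ of $v$ is cut out near $q$ by the coordinates of positive
weight, and the \emph{centre} of $v$ is the closure of $\pi(T)$. One may move $q$
to a general point of $T$, and choose the coordinates of weight zero freely there,
without changing $v$ or $A(v)$.

All valuations below are monomial. They include the trivial one, with centre $U$,
and the positive multiples of $\ord_E$ for prime divisors $E$ over $U$. We write
$A(E)=A(\ord_E)$. If $\sum E_j$ is a simple normal crossing divisor on a
resolution of $U$ and contains the exceptional locus, then
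\begin{equation}\label{retract}
A(v)\ge\sum v(E_j)A(E_j).
\end{equation}
See \cite[\S\S3, 5]{JM} for these facts.

Let $G$ be an effective $\RR$-divisor, or a real power of a non-zero ideal. It is
\emph{klt} (resp.\ \emph{log canonical}) at $x$ if $\ord_E(G)<A(E)$ (resp.\ $\le$)
for all $E$ whose centre contains $x$. The non-klt points form the zero set of the
multiplier ideal $\JJ(G)$. Applying \eqref{retract} on a log resolution of $G$, we
see that for non-trivial $v$,
\begin{equation}\label{test}
v(G)\ge A(v)\quad\Longrightarrow\quad
G\text{ is klt at no point of the centre of }v.
\end{equation}

A basis $(s_i)$ of a finite-dimensional filtered vector space is \emph{adapted} if
every step of the filtration is spanned by the $s_i$ that it contains. Any two
filtrations have a common adapted basis. A basis adapted to the subspaces
$\{v\ge\lambda\}$ has as many members in each of them as a basis can have. It
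therefore minimises $\sum e^{-v(s_i)}$ among all bases.

\begin{proof}[Proof of Proposition~\ref{key}\textup{(i)}]
Choose $a\ge1$ such that $aL$ is very ample and some member of $|aL|$ contains
$X\setminus U$. Replace $U$ by the complement of this member, so that $U$ is closed
in an affine space. Let $R_j\subset\OO(U)$ consist of the restrictions of
polynomials of degree at most $j$. For every closed subvariety $Z\subset U$ of
dimension $d\ge1$ and every $i\ge0$,
\begin{equation}\label{hilbert}
\dim\big(R_{i+a^n}|_Z\big)\ge (ai)^d/d!\,.
\end{equation}
Indeed, the closure of $Z$ has degree $a^d(L^d\cdot\overline Z)\ge a^d$. So if
$\ell_0,\dots,\ell_d$ are general linear forms, then $\ell_1,\dots,\ell_d$ are
algebraically independent on $Z$, and $\ell_0$ has degree at least $a^d$ over the
field they generate. The $a^d\binom{i+d}{d}$ monomials
$\ell_0^j\ell_1^{\beta_1}\cdots\ell_d^{\beta_d}$ with $j<a^d$ and
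$|\beta|:=\sum\beta_\nu\le i$ are thus linearly independent on $Z$.

\heading{Step 1: Choice of a valuation.}
Put $b=a^n+n$ and fix real numbers $n+1<t'<t<c+1$. For $j\ge0$ define
\[
S_j(v)=\min_{(s_i)\text{ basis of }R_j}\ \sum_i e^{-v(s_i)},
\qquad
\varphi(j)=\inf_v\ e^{ajA(v)/t}S_j(v).
\]
Since $1\in R_j$, every basis has a member of value $0$. Hence
$1\le\varphi(j)\le\dim R_j=O(j^n)$. It follows that
\[
\sum_{j<m}\varphi(j)\ge\frac{m}{t'}\,\varphi(m)
\]
for infinitely many $m$. Otherwise the sums $\sigma_m=\sum_{j\le m}\varphi(j)$
would eventually satisfy $\sigma_m>(1+t'/m)\sigma_{m-1}$ and so grow at least like
$m^{t'}$, although they are $O(m^{n+1})$. Fix such an $m$, so large that
$\kappa:=am/t$ satisfies $am/t'>\kappa+ab+1$.

The infimum $\varphi(m)$ is attained. To see this, first fix a basis $(s_i)$ of
$R_m$ and a log resolution of $\sum\dv(s_i)$, with simple normal crossing divisor
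$\sum E_j$. For any $v$, the $E_j$ with $v(E_j)>0$ have a common point. The
valuation with weights $v(E_j)$ at that point agrees with $v$ on the $s_i$, and by
\eqref{retract} its log discrepancy is no larger. So for this basis we are
minimising the continuous function $e^{\kappa A(v)}\sum e^{-v(s_i)}$ on finitely
many closed orthants of weights. It is at least $e^{\kappa A(v)}$, so it has a
minimum. This minimum depends only on the integers $A(E_j)$ and $\ord_{E_j}(s_i)$
and on which $E_j$ intersect. Now bases form an algebraic family. Resolving in
families, generic smoothness and noetherian induction show that finitely many sets
of such data account for all bases. So only finitely many minima occur.

Let $v$ attain $\varphi(m)$, and write $S_j=S_j(v)$. We have
$e^{\kappa A(v)}S_j\ge\varphi(j)$ for $j\le m$, with equality for $j=m$. The choice
of $m$ therefore gives
\begin{equation}\label{growth}
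a\sum_{j<m}S_j>(\kappa+ab+1)\,S_m .
\end{equation}
Set $\Phi(A,(\lambda_i))=e^{\kappa A}\sum_i e^{-\lambda_i}$. For any valuation $v'$
and any basis $(s_i)$ of $R_m$, the definition of $\varphi(m)$ says that
\begin{equation}\label{minimal}
A(v')\le A\ \text{ and }\ v'(s_i)\ge\lambda_i\text{ for all }i
\quad\Longrightarrow\quad \Phi(A,(\lambda_i))\ge\varphi(m).
\end{equation}

\heading{Step 2: The centre of $v$ is a point.}
Suppose that the centre $Z$ has dimension $d\ge1$; this includes the case of
trivial $v$. Take a general point $q$ of the stratum $T$. Then $Z$ is smooth at
$z=\pi(q)$ and $T\to Z$ is smooth at $q$. Choose $y_1,\dots,y_d\in R_1$ that vanish
at $z$ and are local coordinates on $Z$. We may compute $v$ in coordinates
$(u_1,\dots,u_{n-d},y_1,\dots,y_d)$ at $q$, where $u$ has weights
$w\in\RR_{\ge0}^{n-d}$ and $y$ has weight zero. As $q$ is general, $K_{U'/U}$
involves only the coordinates of positive weight.

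Order the monomials $u^\alpha y^\beta$ first by $\langle w,\alpha\rangle$, then by
$|\beta|$, then lexicographically. This is a well-ordering compatible with
multiplication. For $s\ne0$ let $\ini(s)$ be the exponent of the least monomial in
$\pi^*s$, and put
\[
\Gamma_j(\alpha)=\{\beta\in\ZZ_{\ge0}^d:(\alpha,\beta)=\ini(s)
\text{ for some }0\ne s\in R_j\}.
\]
By Gaussian elimination $R_j$ has a basis in which each initial exponent occurs
exactly once. Such a basis is adapted to $v$, so
\[
S_j=\sum_\alpha e^{-\langle w,\alpha\rangle}\,\#\Gamma_j(\alpha).
\]

If $s|_Z\ne0$, the part of $\pi^*s$ of weight zero is the Taylor series of $s|_Z$,
which involves only $y$. So by \eqref{hilbert} the set $C_i=\Gamma_{i+a^n}(0)$ has
at least $(ai)^d/d!$ elements. The square-free monomials in $y$ show that
$\{0,1\}^d\subset\Gamma_n(0)$. Since initial exponents add under products,
\[
\Gamma_{m-b-i}(\alpha)+C_i+\{0,1\}^d\subset\Gamma_m(\alpha)
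\qquad(1\le i\le m-b).
\]
Apply Lemma~\ref{lattice} for each $\alpha$, and sum with the weights
$e^{-\langle w,\alpha\rangle}$. If $(s_i)$ is a basis of $R_m$ with distinct
initial exponents $(\alpha_i,\beta_i)$, the result, together with \eqref{growth},
is
\begin{equation}\label{moment}
\sum_i|\beta_i|\,e^{-v(s_i)}\ \ge\
d\Big(a\sum_{j<m}S_j-(ab+1)S_m\Big)\ >\ d\kappa S_m .
\end{equation}

Now give each of $y_1,\dots,y_d$ the weight $\varepsilon>0$. This defines a
valuation $v_\varepsilon$ with centre $z$ and
$A(v_\varepsilon)=A(v)+d\varepsilon$. The numbers $\langle w,\alpha\rangle$ form a
discrete set, so our ordering gives
$v_\varepsilon(s_i)=v(s_i)+\varepsilon|\beta_i|$ for small $\varepsilon$. By
\eqref{moment}, the derivative of
$\Phi\big(A(v_\varepsilon),(v_\varepsilon(s_i))\big)$ at $\varepsilon=0$ is
negative. Thus for small $\varepsilon>0$,
\begin{equation}\label{better}
\Phi\big(A(v_\varepsilon),(v_\varepsilon(s_i))\big)<\varphi(m).
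\end{equation}
This contradicts \eqref{minimal}. Hence the centre of $v$ is a point $x\in U$.

\heading{Step 3: A divisor that is log canonical at $x$.}
From now on let $(s_i)$ be a basis of $R_m$ adapted both to $v$ and to
$R_0\subset\dots\subset R_m$. Put
\[
p_i=\frac{e^{-v(s_i)}}{S_m},\qquad G=\frac1\kappa\sum_i p_i\dv(s_i),
\]
so that $\sum p_i=1$. For any valuation $v'$, the function
\[
\varepsilon\longmapsto
\Phi\big(A(v)+\varepsilon A(v'),\,(v(s_i)+\varepsilon v'(s_i))\big)
\]
has value $\varphi(m)$ and logarithmic derivative $\kappa\big(A(v')-v'(G)\big)$ at
$\varepsilon=0$. Taking $v'=v$ and applying \eqref{minimal} to $(1+\varepsilon)v$
for $|\varepsilon|<1$, we find that $v(G)=A(v)$.

Suppose that $\ord_E(G)>A(E)$ for some $E$ whose centre contains $x$. Then the
derivative is negative for $v'=\ord_E$. So there are $\varepsilon>0$ and rational
numbers $0\le\lambda_i\le v(s_i)+\varepsilon\ord_E(s_i)$ with
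\[
\Phi\big(A(v)+\varepsilon A(E),(\lambda_i)\big)<\varphi(m).
\]
Lemma~\ref{sum}, applied to $v$ and $\varepsilon\ord_E$, gives a valuation that
contradicts \eqref{minimal}. Hence $G$ is log canonical at $x$.

\heading{Step 4: The degree of the divisor.}
Let $j_i$ be the least $j$ with $s_i\in R_j$. Then $\dv(s_i)$ is the restriction to
$U$ of a divisor $H_i\in|aj_iL|$. The $s_i$ with $j_i\le j$ form a basis of $R_j$
adapted to $v$, so their weights $p_i$ add up to $S_j/S_m$. Using \eqref{growth}
once more,
\[
\frac a\kappa\sum_ip_ij_i
=\frac a\kappa\Big(m-\sum_{j<m}\frac{S_j}{S_m}\Big)<t-1<c .
\]
Choose a rational $0<\eta<1$ with $t-1+a\eta<c$, and a general $H\in|aL|$ through
$x$. Since $v(H)>0$ and $v(G)=A(v)$, there are rational numbers $0<c_i<p_i/\kappa$
such that
\[
D=\sum_i c_iH_i+\eta H
\]
satisfies $v(D)\ge A(v)$. By \eqref{test}, $D$ is not klt at $x$. On the other hand
$\sum c_iH_i\le(1-\delta)G$ on $U$ for some $\delta>0$, so $\sum c_iH_i$ is klt
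near $x$ by Step 3. The divisor $H$ is general in a linear system that is free away
from $x$, and $\eta<1$. By Bertini's theorem on a log resolution, $D$ is klt on a
punctured neighbourhood of $x$. Finally $D\sim_\Q\tau L$ with
$\tau<t-1+a\eta<c$.
\end{proof}

It remains to prove the lemmas invoked in Steps 2 and 3.

\begin{lemma}[Lattice points]\label{lattice}
Let $a,b,d,m$ be positive integers and $\Gamma_0\subset\dots\subset\Gamma_m$ finite
subsets of $\ZZ_{\ge0}^d$. Suppose that for $1\le i\le m-b$ there is a finite set
$C_i\subset\ZZ^d$ with $\#C_i\ge(ai)^d/d!$ and
$\Gamma_{m-b-i}+C_i+\{0,1\}^d\subset\Gamma_m$. Then
\[
\sum_{\beta\in\Gamma_m}|\beta|\ \ge\
d\Big(a\sum_{j<m}\#\Gamma_j-(ab+1)\,\#\Gamma_m\Big).
\]
\end{lemma}

\begin{proof}
For finite $\Gamma\subset\ZZ^d$, the set $\widehat\Gamma=\Gamma+[0,1]^d$ has volume
$\#\Gamma$. The hypothesis gives
$\widehat\Gamma_{m-b-i}+\widehat C_i\subset\widehat\Gamma_m$. The Brunn--Minkowski
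inequality \cite{Gar} says that
$\operatorname{vol}(K+K')^{1/d}\ge
\operatorname{vol}(K)^{1/d}+\operatorname{vol}(K')^{1/d}$
for non-empty compact $K,K'\subset\RR^d$. Writing $\#\Gamma_m=\rho^d/d!$ with
$\rho\ge0$, we get $\#\Gamma_{m-b-i}\le\max(\rho-ai,0)^d/d!$. Compare the sum over
$i$ with an integral, and bound the at most $b$ remaining terms by $\#\Gamma_m$.
This gives
\[
a\sum_{j<m}\#\Gamma_j\le\frac{\rho^{d+1}}{(d+1)!}+ab\,\#\Gamma_m .
\]
Among subsets of $\RR_{\ge0}^d$ of volume $\rho^d/d!$, the integral of
$|y|=\sum y_\nu$ is least on the simplex $\{|y|\le\rho\}$. Therefore
\[
\sum_{\beta\in\Gamma_m}\Big(|\beta|+\frac d2\Big)
=\int_{\widehat\Gamma_m}|y|\,dy\ \ge\ d\,\frac{\rho^{d+1}}{(d+1)!}.
\]
The two inequalities imply the claim.
\end{proof}

\begin{lemma}[Adding two valuations]\label{sum}
Let $v,v'$ be non-trivial valuations whose centres contain $x$. Let $s_i$ be
finitely many non-zero functions in $\OO(U)$, and let $\lambda_i$ be rational with
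$0\le\lambda_i\le v(s_i)+v'(s_i)$. Then there is a valuation $v''$ whose centre
contains $x$, with $A(v'')\le A(v)+A(v')$ and $v''(s_i)\ge\lambda_i$ for all $i$.
\end{lemma}

\begin{proof}
We use the summation formula of Takagi \cite{Tak} and Jow--Miller
\cite[Corollary 2]{JoM}: for non-zero ideals $\fa_i$ on a smooth variety and real
$\theta>0$,
\[
\JJ\Big(\big(\textstyle\sum_i\fa_i\big)^{\theta}\Big)
=\displaystyle\sum_{\theta_i\ge0,\ \sum\theta_i=\theta}
\JJ\Big(\textstyle\prod_i\fa_i^{\theta_i}\Big).
\]
Discard the indices with $\lambda_i=0$; if none remain, take $v''$ trivial. Choose
an integer $r>0$ such that all $r/\lambda_i$ are integers, and set
\[
\fa_i=(s_i^{r/\lambda_i}),\qquad \fa=\sum\fa_i,\qquad
\theta=\frac{A(v)+A(v')}{r}.
\]
Each product $G=\prod\fa_i^{\theta_i}$ in the formula satisfies
$v(G)+v'(G)\ge r\theta=A(v)+A(v')$. So \eqref{test} applies to $v$ or to $v'$, and
$\JJ(G)\subset\fm_x$. Hence $\JJ(\fa^\theta)\subset\fm_x$. This means that
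$A(E)\le\theta\ord_E(\fa)$ for some $E$ whose centre contains $x$. Take
$v''=\big(r/\ord_E(\fa)\big)\ord_E$.
\end{proof}

\section{Proof of the main theorems}

We first treat adjoint bundles, and then reduce to them by the device of Popa and
Schnell. Koll\'ar's vanishing theorem \cite[Corollary 10.15]{Kol} is used in the
following form. Let $g\colon W\to X$ be a surjective morphism of smooth projective
varieties, and $B$ a $\Q$-divisor on $W$ with simple normal crossing support and
coefficients in $[0,1)$. If $Q$ is an integral divisor with
$Q\sim_\Q K_W+B+g^*H$ for an ample $\Q$-divisor $H$, then
$H^i(X,g_*\OO_W(Q))=0$ for $i>0$.

\begin{lemma}\label{lift}
Let $g$ and $B$ be as above, and let $Q\sim_\Q K_W+B+c\,g^*L$ be integral, with
$c>n$ rational. Let $U\subset X$ be an open set over which $W$ and all strata of
$B$ are smooth and the function $y\mapsto h^0(W_y,\OO_W(Q)|_{W_y})$ is constant.
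Then $\GG=g_*\OO_W(Q)$ is globally generated at every $c$-isolated point $x\in U$.
\end{lemma}

\begin{proof}
Let $D\sim_\Q\tau L$ be a divisor showing that $x$ is $c$-isolated, and put
\[
\GG'=g_*\big(\OO_W(Q)\otimes\JJ(B+g^*D)\big)\subset\GG .
\]
Let $\psi\colon W'\to W$ be a log resolution of $B+g^*D$, and write
$B'=\psi^*(B+g^*D)$. Then $\GG'$ is the pushforward of the line bundle given by
\[
\psi^*Q+K_{W'/W}-\lfloor B'\rfloor\sim_\Q K_{W'}+\{B'\}+(c-\tau)\psi^*g^*L .
\]
So $H^1(X,\GG')=0$ by Koll\'ar's theorem.

Over $U$ we have $\JJ(B+g^*D)=\JJ(D)\cdot\OO_W$. Indeed, if $U'\to U$ is a log
resolution of $D$, then $W\times_XU'$ is a log resolution of $B+g^*D$ over $U$. On
it the pullback of $B$ has coefficients less than $1$ and shares no component with
divisors pulled back from $U'$. The equality follows by flat base change.

Consequently $\GG'=\GG$ on a punctured neighbourhood of $x$, so the stalk
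$(\GG/\GG')_x$ is a direct summand of $\GG/\GG'$. Also, local sections of $\GG'$
vanish on $W_x$. Grauert's theorem gives
$\GG/\fm_x\GG\simeq H^0(W_x,\OO_W(Q)|_{W_x})$, and hence $\GG'\subset\fm_x\GG$.
Both maps in
\[
H^0(X,\GG)\longrightarrow H^0(X,\GG/\GG')\longrightarrow\GG/\fm_x\GG
\]
are therefore surjective, and Nakayama's lemma finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
We may assume that the torsion-free sheaf $\FF=f_*\OO_Y(P)$ is non-zero. For
$m\gg0$ the sheaf $\FF\otimes L^{\otimes m}$ is globally generated. By descending
induction it suffices to show that if $\FF\otimes L^{\otimes m}$ is generically
globally generated and $m>k(n+1)$, then so is $\FF\otimes L^{\otimes(m-1)}$.

Let $\mu\colon W\to Y$ be a log resolution of $(Y,\Delta)$ and of the non-empty
linear system $|P+mf^*L|$, and put $g=f\circ\mu$. Write
\[
K_W+\Delta_W=\mu^*(K_Y+\Delta),\qquad \mu^*(P+mf^*L)\sim M+E,
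\]
where $E$ is the fixed part and $M$ is a general member of the free part. The
divisor
\[
\Theta=\Delta_W+\frac{k-1}{k}(M+E)
\]
has simple normal crossing support, and
$\mu^*P\sim_\Q K_W+\Theta-\frac{k-1}{k}m\,g^*L$. Thus
\begin{equation}\label{adjoint}
Q:=\mu^*P-\lfloor\Theta\rfloor+(m-1)g^*L\ \sim_\Q\ K_W+\{\Theta\}+c\,g^*L,
\qquad c=\frac mk-1>n .
\end{equation}

The coefficients of $\Delta_W$ are less than $1$, and $M$ is reduced and has no
component in common with $\Delta_W$ or $E$. So $\lfloor\Theta\rfloor\le E$. Since
$\Delta$ is effective, the negative part of $\lfloor\Theta\rfloor$ is
$\mu$-exceptional. Therefore
\[
g_*\OO_W(\mu^*P-E)\ \subset\ g_*\OO_W(\mu^*P-\lfloor\Theta\rfloor)\ \subset\ \FF .
\]
After twisting by $L^{\otimes m}$, the outer two sheaves have the same global
sections. It follows that the inclusion
\begin{equation}\label{inclusion}
g_*\OO_W(Q)\subset\FF\otimes L^{\otimes(m-1)}
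\end{equation}
is an equality wherever $\FF\otimes L^{\otimes m}$ is globally generated.

By generic smoothness and semicontinuity, there is a dense open set $U$ on which
\eqref{inclusion} is an equality and which satisfies the hypotheses of
Lemma~\ref{lift} with $B=\{\Theta\}$. By Proposition~\ref{key}(i) it contains a
$c$-isolated point $x$. The lemma and \eqref{adjoint} show that
$\FF\otimes L^{\otimes(m-1)}$ is globally generated at $x$, and hence on an open
neighbourhood of $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
We run the same induction with $\Delta=0$ and $P=kK_Y$. Suppose that $m>k(n+1)$ and
that $\FF\otimes L^{\otimes m}$ is globally generated on the given set $U$. Then
$|P+mf^*L|$ is free on $f^{-1}(U)$. We can therefore take $\mu$ to be an
isomorphism over $f^{-1}(U)$, and then $\Theta=\frac{k-1}{k}M$ there.

Fix $x\in U$. By Bertini's theorem the general divisor $M$ is transversal to $W_x$,
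so it is smooth over a neighbourhood of $x$. For $y\in U$ we have
$\OO_W(Q)|_{W_y}\simeq\omega_{W_y}^{\otimes k}$, and plurigenera are constant in
smooth projective families by Siu's theorem \cite[Corollary 0.2]{Siu}. So
Lemma~\ref{lift} applies on a neighbourhood of $x$. The point $x$ is $c$-isolated
by Proposition~\ref{key}(ii), proved below, and \eqref{inclusion} is an equality on
$U$. Hence $\FF\otimes L^{\otimes(m-1)}$ is globally generated at $x$.
\end{proof}

\section{Prescribing the point}\label{sec:point}

This section is needed only for Theorem~\ref{C}. It uses the semicontinuity of log
canonical thresholds (see \cite[\S3]{DK} and \cite[\S9.5.D]{Laz}): if $\fa_\xi$ is
an algebraic family of non-zero ideals on a smooth variety and $\theta>0$, then the
pairs $(\xi,z)$ such that $\fa_\xi^\theta$ is not klt at $z$ form a Zariski closed
set.

\begin{proof}[Proof of Proposition~\ref{key}\textup{(ii)}]
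Fix $x\in X$ and choose the affine chart $U$ of \S\ref{sec:tech} to contain $x$.
Repeat the proof of (i), but define $\varphi(j)$ using only valuations whose centre
contains $x$. Then \eqref{minimal} holds for such valuations. In Step 1 we keep only
the collections of $E_j$ whose intersection meets the fibre over $x$, and the rest
of that step is unchanged. Steps 3 and 4 use only valuations whose centre contains
$x$. So it remains to exclude a centre $Z\ni x$ of positive dimension.

For each $z$ in a dense open subset of such a $Z$, Step 2 gives a basis $(s_i)$ and
a valuation $v_\varepsilon$ with centre $z$ that satisfy \eqref{better}. After
reordering the basis, we can find rational numbers $A\ge A(v_\varepsilon)$ and
$\lambda_1\ge\lambda_2\ge\dots\ge0$ with
\[
\lambda_i\le v_\varepsilon(s_i),\qquad \Phi(A,(\lambda_i))<\varphi(m).
\]
Here $\lambda_1>0$, because $\varphi(m)\le\dim R_m$. There are only countably many
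such data and $\CC$ is uncountable. So a single $(A,(\lambda_i))$ serves for a
Zariski dense set of points $z\in Z$.

Choose an integer $r>0$ with $r/\lambda_i\in\ZZ$ whenever $\lambda_i>0$. To a
complete flag $\xi=(V_1\subset V_2\subset\cdots)$ of $R_m$ attach the ideal
\[
\fa_\xi=\sum_{\lambda_i>0}(V_i\cdot\OO_U)^{r/\lambda_i}.
\]
For $z$ in our dense set, the flag $V_i=\langle s_1,\dots,s_i\rangle$ has
$v_\varepsilon(\fa_\xi)\ge r$, so $\fa_\xi^{A/r}$ is not klt at $z$ by
\eqref{test}. The flag variety is projective. By semicontinuity, the points at
which some $\fa_\xi^{A/r}$ is not klt therefore form a closed subset of $U$. This
subset contains $Z$, and hence $x$.

So there are a flag $\xi$ and a divisor $E$, with centre containing $x$, such that
$A(E)\le(A/r)\ord_E(\fa_\xi)$. The valuation
$v'=\big(r/\ord_E(\fa_\xi)\big)\ord_E$ has $A(v')\le A$, and $v'\ge\lambda_i$ on
$V_i$. With a basis adapted to $\xi$, this contradicts \eqref{minimal}.
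\end{proof}

\end{document}
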